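# Randomized Shellsort: A Short Proof of Correctness

Claude

*Autonomous unpublished manuscript*

**Abstract**

Goodrich's **randomized Shellsort** is a data-oblivious algorithm that takes $O(n\log n)$ time and sorts each input with very high probability. We give a short, self-contained proof of this theorem for the same algorithm. The proof uses one probabilistic estimate, obtained by a union bound, and an induction that tracks one number. It also shows that the algorithm's brick passes can be omitted.

## 1 Introduction

Shellsort [14] dates from 1959. It orders an array by comparing elements at a sequence of shrinking offsets, and its cost depends delicately on that sequence (see Sedgewick's survey [13]). Pratt [11] gives offsets with worst-case time $O(n\log^2 n)$, while Plaxton and Suel [10] show that no offsets achieve $O(n\log n)$ in the worst case. Du and Wan [3] have recently obtained $O(n\log n)$ expected comparisons by choosing the offsets at random. One can also vary the work done at each offset. For example, Incerpi and Sedgewick [7] use a ***shaker pass***, which sweeps once up the array and once down.

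Goodrich [4] uses powers of two as offsets, divides the array into regions of the current offset's length, and compares regions along random matchings. He proves that this algorithm, followed by a short cleanup phase, sorts with very high probability. The algorithm is brief but its analysis is long, and our purpose is to replace that analysis.

### 1.1 Data-Oblivious Sorting

A compare-exchange algorithm is ***data-oblivious*** if the positions it compares do not depend on the input values. Such algorithms suit hardware and secure multiparty computation. Ajtai, Komlós, and Szemerédi [1] achieve $O(n\log n)$ compare-exchanges deterministically, and Leighton and Plaxton [9] give a randomized construction. The bucket oblivious sort of Asharov *et al.* [2] has a short analysis, but it hides its memory accesses by shuffling and is not a network of compare-exchanges.

The work closest to ours is Goodrich's. His analysis of randomized Shellsort [4] first derives four "leveraged-splitter" properties from iterated Chernoff bounds. It then maintains a separate error bound for every region, with different arguments for regions far from, at intermediate distance from, and close to the point where zeroes meet ones. His Annealing sort [5] is analyzed along the same lines. His deterministic Zig-zag Sort [6] is built from halvers and recursive "attenuators," and its proof also bounds the error region by region.

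### 1.2 Our Results

We prove the main theorem of [4] in the following explicit form. The parameters, defined in Section 2, are the number $c$ of matchings used for a pair of regions and the region size $m$ of the cleanup phase. Logarithms are to base 2.

**Theorem 1.1** *Fix constants $c\ge 100$ and $b\ge 1$. For a suitable $m=\Theta(\log n)$, randomized Shellsort is data-oblivious, always runs in $O(n\log n)$ time, and sorts any given $n$-element array with probability at least $1-n^{-b}$.*

In [4], $c$ is an unspecified constant and $m$ is polylogarithmic.

Two changes of viewpoint shorten the proof. First, we analyze an entire sweep at once, so errors need not be summed over regions. Second, we measure the disorder of a binary array at a single cut, by counting the ones to its left and the zeroes to its right. Halving the region size from $2N$ to $N$ forces us to move this cut by at most $N$ cells, whereas a shaker pass can remove nearly $2N$ from the count. This surplus drives the induction.

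Several ingredients come from earlier work. The reduction to binary inputs, the induction over offsets, and the term "dirtiness" follow [4]. It is classical that an ordinary shaker pass carries one misplaced element across a cut in each direction (see Knuth [8, §§5.2.2, 5.4.8] on cocktail-shaker sort and Karp's elevator problem). Our Lemma 4.3 is an approximate version of this fact for regions. The rule in Lemma 3.1 that equal elements trade places is modeled on the swap step of Zig-zag Sort [6], although here it is only bookkeeping. The union bound in that lemma is of the kind used to show that random graphs are expanders.

## 2 Randomized Shellsort

We recall the algorithm of [4]. The input is an array $A[0\,..\,n-1]$. By padding with $+\infty$, we may assume that $n$ is a power of two.

### 2.1 Region Compare-Exchange Operations

A ***compare-exchange*** of two cells puts the smaller value in the cell of lower index. A ***region compare-exchange*** of two disjoint subarrays of equal size applies $c$ uniformly random perfect matchings between them, one after another, with a compare-exchange on each matched pair. All matchings in the algorithm are independent.

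### 2.2 The Core Algorithm

For each offset $N=n/2,n/4,\ldots,1$, let $r=n/N$ and divide $A$ into consecutive ***regions*** $A_0,\ldots,A_{r-1}$ of size $N$. Then apply region compare-exchanges to the following pairs, in order.

1. **Up-sweep:** $(A_{i-1},A_i)$ for $i=1,2,\ldots,r-1$.
2. **Down-sweep:** $(A_{i-1},A_i)$ for $i=r-1,r-2,\ldots,1$.
3. **Brick pass:** all pairs $(A_i,A_{i+3})$, then all $(A_i,A_{i+2})$, then all $(A_i,A_{i+1})$ with $i$ even, and then those with $i$ odd. Each group is taken in increasing order of $i$.

The two sweeps together form the ***shaker pass***. Each of the $\log n$ iterations takes $O(n)$ time.

### 2.3 The Cleanup Phase

Let $m$ be a power of two with $16\le m\le n/2$. The cleanup phase is one more shaker pass, on regions of size $m$, in which each pair of regions is sorted exactly by a deterministic network. With Pratt's network [11], which sorts $2m$ elements in $O(m\log^2 m)$ time, this phase takes $O(n\log^2 m)$ time. (For $m=O(\log n)$, even bubble-sort keeps its cost within $O(n\log n)$.)

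The following is a version of the cleanup lemma in [4].

**Lemma 2.1** *Let $A$ be binary. Suppose that, for some multiple $x$ of $m$, there are at most $m$ ones in $A[0\,..\,x-1]$ and at most $m$ zeroes in $A[x\,..\,n-1]$. Then the cleanup phase sorts $A$.*

**Proof:** Suppose $0<x<n$, and let $L$ and $R$ be the regions that meet at $x$. The ones to the left of $x$ fit in a single region, so the up-sweep carries them all into $L$. From then on, every cell before $L$ holds a zero. The number of zeroes to the right of $x$ never grows, so the down-sweep likewise leaves only ones after $R$. Its next step sorts $L\cup R$, and hence $A$.

If $x=n$, the up-sweep carries all the ones into the last pair of regions and sorts that pair. The case $x=0$ is symmetric, using the down-sweep. ∎

## 3 Analyzing a Sweep of Region Compare-Exchange Operations

Fix an offset $N\ge16$ and a binary array. Call the operation on $(A_{i-1},A_i)$ ***step $i$*** of the up-sweep, and let "just after step 0" mean the start of the sweep. We show that a sweep either picks up nearly all the ones it passes or carries a nearly full load.

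**Lemma 3.1 (Sweep Lemma)** *Let $s=N/16$, and suppose $A_0,\ldots,A_j$ together contain at most $4N$ ones when an up-sweep begins. With probability at least $1-2^{-s}$, just after step $j$, either $A_0,\ldots,A_{j-1}$ together contain fewer than $s$ ones, or $A_j$ contains fewer than $s$ zeroes.*

**Proof:** Regard the ones as distinguishable tokens. When two tokens are compared, the array is the same whether or not they trade places. We let them trade places in the first matching of each step, but not in the other $c-1$. Thus, in step $i$, the first matching moves *every* token of $A_{i-1}$ into $A_i$, and the later matchings move no token into $A_{i-1}$.

Suppose both alternatives in the lemma fail. We make two observations, for $1\le i\le j$.

- *Throughout step $i$, region $A_i$ holds at most $N-s$ ones.* Its number of ones can only grow during step $i$, and if $i<j$, then step $i+1$ begins by moving all of them into $A_{i+1}$. So this number is at most the number in $A_j$ just after step $j$.

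- *A token that lies in $A_{i-1}$ just after step $j$ began the sweep in $A_i$, and was matched with a one in each of the last $c-1$ matchings of step $i$.* Steps after $i$ do not touch $A_{i-1}$. So, by our rule, the token entered $A_{i-1}$ in the first matching of step $i$ and stayed there. It came from $A_i$, which no earlier step touches.

Now fix a set $S$ of $s$ tokens that begin in $A_1,\ldots,A_j$, and let $S_i$ consist of those that begin in $A_i$. For $1\le i\le j$ and $2\le t\le c$, let $E_{i,t}$ be the following event:

> Just before the $t$-th matching of step $i$, the set $S_i$ lies in $A_{i-1}$ and $A_i$ holds at most $N-s$ ones, and this matching pairs every token of $S_i$ with a one.

By the two observations, failure implies that all the events $E_{i,t}$ occur for some $S$.

A random matching sends $u$ given cells into a given set of $v$ cells with probability $\binom vu/\binom Nu\le(v/N)^u$. Hence, whatever the earlier matchings were, $E_{i,t}$ has conditional probability at most $(15/16)^{|S_i|}$. Multiplying over $i$ and $t$, and summing over $S$, bounds the failure probability by

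$$
\binom{4N}{s}\left(\frac{15}{16}\right)^{(c-1)s}\le (64e)^s\,e^{-6s}\le 2^{-s}.
$$

Here we used $\binom ks\le(ek/s)^s$, $(c-1)/16\ge6$, and $e^5>128$. ∎

## 4 Analyzing the Core Algorithm

### 4.1 A Probabilistic Zero-One Principle

The following standard form of the zero-one principle [4, 8, 12] lets us restrict attention to binary arrays.

**Lemma 4.1** *If a random network of compare-exchanges fails on each binary array of size $n$ with probability at most $\epsilon$, then it fails on each array of size $n$ with probability at most $n\epsilon$.*

**Proof:** For each value $v$ in the input, form a binary array by replacing entries less than $v$ with 0 and the others with 1. This replacement commutes with compare-exchanges. So if a network outputs $v$ before a smaller value, it fails on the binary array for $v$. Take a union bound over the at most $n$ choices of $v$. ∎

### 4.2 Bounding the Dirtiness of a Cut

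Fix a binary input with $z$ zeroes. A ***cut*** is an integer $x$ with $0\le x\le n$, viewed as the boundary between $A[0\,..\,x-1]$ and $A[x\,..\,n-1]$. Its ***dirtiness*** is

$$
D(x)=(\text{number of ones left of }x)+(\text{number of zeroes right of }x).
$$

Three facts follow directly from the definition.

- **(D1)** If $p$ ones lie left of $x$, then $z-(x-p)$ zeroes lie right of $x$, so $D(x)=z-x+2p$.
- **(D2)** Moving a cut rightward past a one adds 1 to its dirtiness, and moving it past a zero subtracts 1. In particular, $|D(x)-D(y)|\le|x-y|$.
- **(D3)** A compare-exchange never increases $D(x)$, and can change it only if its two cells lie on opposite sides of $x$.

In these terms, the Sweep Lemma reads as follows.

**Corollary 4.2** *Let $N\ge16$, and let the cuts $x$ and $y=x+N$ be multiples of $N$. Write $D$ and $D'$ for dirtiness before and after a sweep with offset $N$. Each of the following holds with probability at least $1-2^{-N/16}$.*

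1. *For an up-sweep with $D(y)\le4N$: $\quad D'(x)\le\max\{z-x,\ D(y)-N\}+N/8$.*
2. *For a down-sweep with $D(x)\le4N$: $\quad D'(y)\le\max\{y-z,\ D(x)-N\}+N/8$.*

**Proof:** For the first part, let $A_j$ be the region between $x$ and $y$. At most $D(y)\le 4N$ ones lie left of $y$, so Lemma 3.1 applies. Consider the array just after step $j$. No comparison has yet crossed $y$, so its dirtiness is still $D(y)$.

If fewer than $N/16$ ones lie left of $x$, then $x$ has dirtiness at most $z-x+N/8$, by (D1). If $A_j$ has fewer than $N/16$ zeroes, then $x$ has dirtiness at most $D(y)-N+N/8$, by (D2). By (D3), either bound survives the rest of the sweep.

For the second part, reverse the array and complement its entries. This turns a down-sweep into an up-sweep, replaces $z$ with $n-z$, and takes each cut $w$ to a cut $n-w$ of the same dirtiness. Now apply the first part. ∎

**Lemma 4.3 (Shaker Lemma)** *Let $N\ge16$, and let the cut $y$ be a multiple of $N$ with $D(y)\le3N$. With probability at least $1-2\cdot2^{-N/16}$, a shaker pass with offset $N$ leaves $y$ with dirtiness at most*

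$$
\max\{|y-z|,\ D(y)-2N\}+N/4 .
$$

**Proof:** If $y=0$, its dirtiness is always $z=|y-z|$. Otherwise, let $x=y-N$, and write $D'$ and $D''$ for dirtiness after the up-sweep and after the down-sweep. By (D3) and (D2), $D'(x)\le D(x)\le4N$. So Corollary 4.2 applies to each sweep in turn, and with the stated probability,

$$
\begin{aligned}
D'(x)&\le\max\{z-y+N,\ D(y)-N\}+N/8,\\
D''(y)&\le\max\{y-z,\ D'(x)-N\}+N/8 .
\end{aligned}
$$

Substituting the first inequality into the second gives the lemma. ∎

### 4.3 An Inductive Argument

For each power of two $N\le n$, let $x_N$ be a multiple of $N$ nearest to $z$, so that $|x_N-z|\le N/2$.

**Claim 4.4** *With probability at least $1-4\cdot2^{-m/16}$, each iteration with offset $N\ge m$ ends with*

$$
D(x_N)\le 3N/4 .
$$

**Proof:** Before the first iteration the inequality holds for $N=n$, since $D(x_n)=\min\{z,n-z\}\le n/2$.

Suppose $D(x_{2N})\le 3N/2$ when the iteration with offset $N$ begins. The cuts $x_N$ and $x_{2N}$ are multiples of $N$ that differ by at most $N/2+N$, so they differ by at most $N$. By (D2), $D(x_N)\le5N/2$. By the Shaker Lemma, except with probability $2\cdot2^{-N/16}$, the shaker pass leaves

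$$
D(x_N)\le\max\{N/2,\ 5N/2-2N\}+N/4=3N/4 .
$$

The brick pass preserves this bound, by (D3). The failure probabilities for $N=m,2m,4m,\ldots$ sum to at most $4\cdot2^{-m/16}$. ∎

**Proof of Theorem 1.1:** The matchings are chosen without reference to the input, so the algorithm is data-oblivious. By Section 2, it runs in $O(n\log n+n\log^2m)$ time.

On a binary input, the event in Claim 4.4 gives $D(x_m)\le3m/4$. By (D3), this bound still holds at the end of the core algorithm, and the cleanup phase then sorts, by Lemma 2.1. So, by Lemma 4.1, the algorithm fails on any given input with probability at most

$$
4n\cdot2^{-m/16}.
$$

Let $m$ be the least power of two with $m\ge16\big((b+1)\log n+2\big)$. Then the failure probability is at most $n^{-b}$, and the running time is $O(n\log n)$. For the finitely many $n$ with $m>n/2$, the cleanup's deterministic sorter can be applied to the whole array. ∎

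As in [4], checking the output and repeating upon failure gives a Las Vegas algorithm that runs in $O(n\log n)$ time with probability at least $1-n^{-b}$.

## 5 Conclusion and Open Problems

The correctness of randomized Shellsort follows from one union bound for a sweep and the invariant $D(x_N)\le3N/4$. The brick passes and the iterations with offset below $m$ enter the proof only through (D3), so Theorem 1.1 remains true if they are deleted. Also, $c$ does not depend on the desired failure probability. Taking $m=\Theta(\log^2n)$, for instance, gives failure probability $n^{-\Omega(\log n)}$ in $O(n\log n)$ time.

Two questions remain.

- How small can $c$ be? We have not optimized the value 100. In Goodrich's experiments [4], $c=1$ works well when the brick passes are included, and our proof does not explain this.
- Can an equally short argument handle a network of size $O(n\log n)$ and polylogarithmic depth? The Sweep Lemma relies on the steps of a sweep being performed in sequence.

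## References

[1] M. Ajtai, J. Komlós, and E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica*, 3:1–19, 1983.

[2] G. Asharov, T-H. H. Chan, K. Nayak, R. Pass, L. Ren, and E. Shi. Bucket oblivious sort: An extremely simple oblivious sort. In *Symposium on Simplicity in Algorithms (SOSA)*, 2020. arXiv:2008.01765.

[3] C. Du and Z. Wan. Shellsort with $O(n\log n)$ average-case complexity. arXiv:2611.27671, 2026.

[4] M. T. Goodrich. Randomized Shellsort: A simple data-oblivious sorting algorithm. *J. ACM*, 58(6), 2011. arXiv:0909.1037.

[5] M. T. Goodrich. Spin-the-bottle sort and Annealing sort: Oblivious sorting via round-robin random comparisons. arXiv:1011.2480, 2010.

[6] M. T. Goodrich. Zig-zag Sort: A simple deterministic data-oblivious sorting algorithm running in $O(n\log n)$ time. In *ACM Symposium on Theory of Computing (STOC)*, 2014. arXiv:1403.2777.

[7] J. Incerpi and R. Sedgewick. Practical variations of Shellsort. *Inf. Process. Lett.*, 26(1):37–43, 1987.

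[8] D. E. Knuth. *Sorting and Searching*, volume 3 of *The Art of Computer Programming*. Addison-Wesley, 2nd edition, 1998.

[9] T. Leighton and C. G. Plaxton. Hypercubic sorting networks. *SIAM J. Comput.*, 27(1):1–47, 1998.

[10] C. G. Plaxton and T. Suel. Lower bounds for Shellsort. *J. Algorithms*, 23(2):221–240, 1997.

[11] V. R. Pratt. *Shellsort and Sorting Networks*. PhD thesis, Stanford University, 1972.

[12] S. Rajasekaran and S. Sen. PDM sorting algorithms that take a small number of passes. In *IEEE International Parallel and Distributed Processing Symposium (IPDPS)*, 2005.

[13] R. Sedgewick. Analysis of Shellsort and related algorithms. In *European Symposium on Algorithms (ESA)*, pages 1–11, 1996.

[14] D. L. Shell. A high-speed sorting procedure. *Commun. ACM*, 2(7):30–32, 1959.
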